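\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Hypergraph shuffles and a sharp comparison\\ with random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Caputo's spectral gap conjecture for all shifted weighted
hypergraphs and for all pairwise balanced ones. We also prove it when the
center of the hypergraph, in the sense of Fiedler, is a single hyperedge,
with no restriction on the structure of the branches. We show that the
interchange process on any weighted tree or threshold graph dominates
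random transpositions with the best possible constant. The general case
of Caputo's conjecture is not settled here.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $V$ be a set with $n\ge 2$ elements and let $S_V$ be its symmetric
group. For $B\subset V$, let $P_B\in\R[S_V]$ be the average of the
permutations which fix every point outside $B$. A weighted hypergraph is
a family of numbers $w_B\ge 0$ indexed by the subsets with $|B|\ge 2$. It
defines a shuffle, in which the cards lying in $B$ are rearranged
uniformly at rate $w_B$. The Laplacian of the shuffle is
$$
 L_w=\sum_B w_B\,(1-P_B),
$$
and its spectral gap $\gamma(w)$ is the least eigenvalue of $L_w$ on the
nontrivial irreducible representations of $S_V$.

A single card performs the random walk on $V$ with conductances
\begin{equation}\label{eq_cond}
 c_{xy}=\sum_{B\ni x,y}\frac{w_B}{|B|}\qquad (x\ne y).
\end{equation}
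The gap $\lambda$ of this walk is the least eigenvalue of $L_w$ on the
standard representation, so $\gamma(w)\le\lambda$. Caputo conjectured
(cf.\ \cite[Conjecture 1.7]{BC}) that
\begin{equation}\label{eq_caputo}
 \gamma(w)=\lambda
\end{equation}
for every $w$.

For graphs, (\ref{eq_caputo}) is Aldous' conjecture. It was proved for
trees by Handjani and Jungreis \cite{HJ}, and in general by Caputo,
Liggett and Richthammer \cite{CLR} by means of their octopus inequality.
For hypergraphs, Bristiel and Caputo \cite{BC} treated the case where
$w_B$ depends only on $|B|$. Alon, Kozma and Puder \cite{AKP} generalized
the octopus inequality and obtained several further cases. These include
tree-like hypergraphs, and those whose hyperedges consist of a fixed set
and at most two more points. The conjecture is listed as open in
\cite{CQS}, where related questions for exchange models are answered.

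Call $w$ \emph{shifted} if $V$ has a total order such that the weight of
a set never decreases when one of its points is replaced by a larger
point outside it. We first prove (\ref{eq_caputo}) for all shifted
hypergraphs (Theorem~\ref{th_shifted}). They form a set with nonempty
interior in the space of all weights, and hyperedges of all sizes may
occur together. An example is
$$
 w_B=g(|B|)\prod_{x\in B}p_x
$$
with arbitrary $g\ge 0$ and $p_x\ge 0$, which for equal $p_x$ is the case
of \cite{BC}. The same theorem covers every hypergraph for which $c_{xy}$
is constant, such as a $2$-design.

We then turn to hypergraphs with cut vertices. Following Fiedler
\cite{F}, one can single out a central vertex or a central $2$-connected
component, from which the rest of the hypergraph hangs in branches. We
prove (\ref{eq_caputo}) whenever the center is a single hyperedge or has
at most three vertices (Theorem~\ref{th_center}). The branches may
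contain cycles, and their hyperedges may overlap in any way.

Both theorems come from a statement about graphs. Put
$$
 \Delta_c=\sum_{\{x,y\}}c_{xy}\,\bigl(1-(x\,y)\bigr),\qquad
 \Omega=\sum_{\{x,y\}}\bigl(1-(x\,y)\bigr).
$$
These are the Laplacians of the interchange process and of random
transpositions. We show that (\ref{eq_caputo}) follows from the operator
inequality
\begin{equation}\label{eq_sharp}
 \Delta_c\ \ge\ \frac{\lambda}{n}\,\Omega ,
\end{equation}
and we prove (\ref{eq_sharp}) in the cases above. The standard
representation shows that no larger constant is possible. Alon and Kozma
\cite{AK} used the octopus inequality to prove a comparison of this kind
in terms of the mixing time of the walk, and Hermon and Salez \cite{HS}
conjectured (\ref{eq_sharp}) up to a universal factor. We obtain the
factor $1$ for all weighted trees and all threshold graphs
(Corollary~\ref{cor_tree}). Inequality (\ref{eq_sharp}) is false for the
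$4$-cycle, so our argument does not prove (\ref{eq_caputo}) in general.

Section~\ref{sec_cone} derives (\ref{eq_caputo}) from (\ref{eq_sharp})
and restates the latter in terms of quadratic forms on $\R^V$.
Section~\ref{sec_shift} treats shifted hypergraphs, and
Section~\ref{sec_cut} treats hypergraphs with cut vertices.

\section{The cone of admissible forms}\label{sec_cone}

For self-adjoint $X,Y\in\R[S_V]$ we write $X\ge Y$ if $X-Y$ is positive
semidefinite in every unitary representation. An inequality in $\R[S_U]$,
for $U\subset V$, remains true in $\R[S_V]$.

Let $S^\nu$ be the irreducible representation of $S_b$ attached to a
partition $\nu$ of $b$. The content of the box in row $i$ and column $j$
is $j-i$. By the formula of Frobenius (cf.\ \cite{DS}), the sum of all
transpositions acts on $S^\nu$ by the sum of the contents of $\nu$. Hence
$\sum_{\{x,y\}}(1-(x\,y))$ acts by the scalar
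$$
 \omega(\nu)=\binom b2-\sum_{(i,j)\in\nu}(j-i).
$$
This scalar is zero for the trivial representation and positive for all
the others.

\begin{lemma}\label{lem_content}
If $\nu\subset\mu$ are nonempty Young diagrams, then
$\omega(\nu)/|\nu|\le\omega(\mu)/|\mu|$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is obtained by adding one box to $\nu$. Put
$b=|\nu|$ and $k=b-\nu_1$. List the $k$ boxes of $\nu$ outside its first
row, row by row. The $j$-th of them lies in a row of index at most $j+1$,
so its content is at least $-j$. Therefore
$$
 \omega(\nu)\le\binom b2-\binom{\nu_1}2+\binom{k+1}2=kb .
$$
The added box has content at most $\nu_1$. Thus
$\omega(\mu)-\omega(\nu)\ge b-\nu_1=k\ge\omega(\nu)/b$, which is the
assertion.
\end{proof}

\begin{proposition}\label{prop_transfer}
Let $w$ be any weighted hypergraph and let $c$ be given by
{\rm(\ref{eq_cond})}. On the representation $S^\mu$ of $S_V$ we have
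$$
 \Delta_c\le\frac{\omega(\mu)}{n}\,L_w .
$$
In particular, {\rm(\ref{eq_sharp})} implies {\rm(\ref{eq_caputo})}.
\end{proposition}

\begin{proof}
Put $\Omega_B=\sum_{\{x,y\}\subset B}(1-(x\,y))$, so that
$\Delta_c=\sum_B w_B\,\Omega_B/|B|$. By the branching rule, the
restriction of $S^\mu$ to $S_B$ is an orthogonal sum of modules $S^\nu$
with $\nu\subset\mu$. On a trivial summand both $\Omega_B$ and $1-P_B$
vanish. On any other summand they act by $\omega(\nu)$ and $1$
respectively. Lemma~\ref{lem_content} now gives
$$
 \frac{\Omega_B}{|B|}\le\frac{\omega(\mu)}{n}\,(1-P_B)
 \quad\mbox{on } S^\mu .
$$
Multiplying by $w_B$ and summing proves the first statement. If
(\ref{eq_sharp}) holds and $S^\mu$ is nontrivial, we may cancel
$\omega(\mu)/n>0$ and obtain $L_w\ge\lambda$ on $S^\mu$.
\end{proof}

Consider the quadratic forms in $h\in\R^V$ which are unchanged when a
constant is added to $h$. Each of them can be written uniquely as
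$$
 E_a(h)=\sum_{\{x,y\}}a_{xy}\,(h_x-h_y)^2 ,
$$
where the $a_{xy}$ are real numbers of either sign. We say that $E_a$ is
\emph{admissible} if
$$
 \Delta_a=\sum_{\{x,y\}}a_{xy}\,\bigl(1-(x\,y)\bigr)\ge 0 .
$$
The admissible forms make up a closed convex cone. Let $\bar h$ be the
mean of $h$, and put
$$
 \Var(h)=\sum_x(h_x-\bar h)^2=\frac1n\sum_{\{x,y\}}(h_x-h_y)^2 .
$$
Then $\lambda$ is the largest number for which $E_c-\lambda\Var$ is
nonnegative. Inequality (\ref{eq_sharp}) says that this form is
admissible.

We shall use the octopus inequality \cite{CLR}. It states that for
$x\in V$ and any probability vector $\pi$ on $V\setminus\{x\}$,
\begin{equation}\label{eq_octopus}
 \sum_{y\ne x}\pi_y\,\bigl(1-(x\,y)\bigr)\ \ge
 \sum_{\{y,z\}\subset V\setminus\{x\}}\pi_y\pi_z\,\bigl(1-(y\,z)\bigr).
\end{equation}
Call a linear form on $\R^V$ a \emph{star} if its coefficients add up to
zero and, with at most one exception, are all $\ge0$ or all $\le0$.

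\begin{lemma}\label{lem_star}
The square of a star is admissible. If $|V|\le3$, every nonnegative form
$E_a$ is admissible.
\end{lemma}

\begin{proof}
A nonzero star is a multiple of $h_x-\sum_{y\ne x}\pi_yh_y$, with $\pi$ a
probability vector. We have
\begin{equation}\label{eq_square}
 \Bigl(h_x-\sum_{y}\pi_yh_y\Bigr)^2
 =\sum_y\pi_y(h_x-h_y)^2-\sum_{\{y,z\}}\pi_y\pi_z(h_y-h_z)^2 ,
\end{equation}
so the first statement is (\ref{eq_octopus}). A nonnegative form $E_a$ is
a sum of squares of linear forms which vanish on the constants. In at
most three variables every such linear form is a star.
\end{proof}

\begin{remark}\label{rem_cycle}
On four points a nonnegative form need not be admissible. Take
$c_{13}=c_{14}=c_{23}=c_{24}=1$ and $c_{12}=c_{34}=0$, so that
$\lambda=2$. On $S^{(2,2)}$ we have $\Omega=6$, and the right side of
(\ref{eq_sharp}) equals $3$. This module contains a vector which changes
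sign under both $(1\,2)$ and $(3\,4)$, and $\Delta_c$ acts on it by
$6-2-2=2$.
\end{remark}

\section{Shifted hypergraphs}\label{sec_shift}

A symmetric family of real numbers $a_{xy}$ is called \emph{monotone} if
$V$ has a total order such that
$$
 a_{xy}\le a_{x'y}\qquad\mbox{whenever } x<x' \mbox{ and }
 y\notin\{x,x'\}.
$$
The monotone families with values in $\{0,1\}$ are the threshold graphs.

In the next proof we eliminate one vertex at a time, as in \cite{CLR}.
Our coefficients may be negative. Monotonicity ensures that at each step
there is a vertex at which all of them are nonnegative.

\begin{proposition}\label{prop_mono}
If $a$ is monotone and $E_a$ is nonnegative, then $E_a$ is admissible.
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case of one point being trivial. Let $x$
be the largest element of $V$, and put $U=V\setminus\{x\}$ and
$b_y=a_{xy}$ for $y\in U$. Evaluating $E_a$ at the indicator function of
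$y$ gives
$$
 0\le\sum_{z\ne y}a_{zy}\le(|V|-1)\,b_y .
$$
Thus $b_y\ge0$. By monotonicity, $b_y$ is also nondecreasing in $y$.

Put $s=\sum_yb_y$. If $s=0$, then $E_a$ is a form on $\R^U$ and the
induction hypothesis applies. If $s>0$, then (\ref{eq_square}) gives
\begin{equation}\label{eq_schur}
 E_a(h)=s\Bigl(h_x-\sum_{y\in U}\frac{b_y}{s}\,h_y\Bigr)^2+E_{a'}(h|_U),
 \qquad a'_{yz}=a_{yz}+\frac{b_yb_z}{s}.
\end{equation}
The family $a'$ is monotone, because $b$ is nonnegative and
nondecreasing. The form $E_{a'}$ is nonnegative, because for any $h|_U$
we can choose $h_x$ so that the square in (\ref{eq_schur}) vanishes.
Hence $E_{a'}$ is admissible by induction. The square is admissible by
Lemma~\ref{lem_star}.
\end{proof}

\begin{theorem}\label{th_shifted}
The inequality {\rm(\ref{eq_sharp})} and the equality $\gamma(w)=\lambda$
hold in each of the following cases.
\begin{enumerate}
\item[1)] The conductances $c$ are monotone. This is so for every shifted
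hypergraph.
\item[2)] There is a partition of $V$ into nonempty sets $X$ and $Y$ such
that $c_{xy}$ takes its minimum value for all $x\in X$ and $y\in Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $w$ is shifted, $x<x'$ and $y\notin\{x,x'\}$. The sets
containing both $x$ and $x'$ contribute equally to $c_{xy}$ and
$c_{x'y}$. Therefore
$$
 c_{x'y}-c_{xy}=\sum_{B\ni x,y,\ B\not\ni x'}
 \frac{w_{(B\setminus\{x\})\cup\{x'\}}-w_B}{|B|}\ \ge\ 0,
$$
and $c$ is monotone. If $c$ is monotone, so is the family
$a_{xy}=c_{xy}-\lambda/n$. Since $E_a=E_c-\lambda\Var$ is nonnegative,
Proposition~\ref{prop_mono} yields (\ref{eq_sharp}).

In case 2), let $c_0$ be the minimum of $c$. Then $E_c\ge nc_0\Var$, with
equality at the indicator function of $X$. Hence $\lambda=nc_0$, and
(\ref{eq_sharp}) holds term by term.

In both cases $\gamma(w)=\lambda$ by Proposition~\ref{prop_transfer}.
\end{proof}

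\begin{example}
Choose numbers $p_x\ge0$. For each $b$, let $F_b\ge0$ be a symmetric
function of $b$ variables which is nondecreasing in each of them. Then
$w_B=F_{|B|}\bigl((p_x)_{x\in B}\bigr)$ is shifted for any order along
which $p$ is nondecreasing. This includes the product weights of the
introduction. It also includes every hypergraph whose hyperedges have at
least $n-1$ points.
\end{example}

\begin{example}
Case 2) applies whenever $c$ is constant. This happens for a $2$-design
with equal weights, for a linear space whose lines have weights
$w_B=|B|$, and for any $w$ invariant under a group which is transitive on
unordered pairs. The mean-field hypergraphs of \cite{CQS}, with unit site
weights, also fall under case 2).
\end{example}

\section{Hypergraphs with cut vertices}\label{sec_cut}

In this section $G$ is the graph on $V$ whose edges are the pairs with
$c_{xy}>0$. We assume that $G$ is connected, since otherwise $\lambda=0$
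and there is nothing to prove. Bridges are counted among the
$2$-connected components of $G$. For a nonempty $P\subset V$ we define
the Dirichlet eigenvalue
$$
 \delta(P)=\min\Bigl\{E_c(h)\ \Big|\ \sum_xh_x^2=1,\ h=0
 \mbox{ outside } P\Bigr\},
$$
and we put $\delta(\emptyset)=\infty$.

Let $R$ be a single vertex or the vertex set of a $2$-connected component
of $G$. The connected components of $G\setminus R$ are the
\emph{branches} of $R$. Each branch is adjacent to exactly one vertex of
$R$. We call $R$ a \emph{center} if $\delta(P)\ge\lambda$ for all its
branches $P$. The following is a version of Fiedler's theorem \cite{F}.

\begin{lemma}\label{lem_center}
A center exists.
\end{lemma}

\begin{proof}
Let $x$ be a cut vertex. At most one component $P$ of $G\setminus\{x\}$
has $\delta(P)<\lambda$. Indeed, the minimizers for two such components
would span a plane on which $E_c(h)<\lambda\sum_yh_y^2$ for $h\ne0$. This
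plane contains a nonzero function of mean zero, a contradiction.

If some cut vertex has no such component, it is a center. Otherwise, for
each cut vertex $x$, let $\beta(x)$ be the $2$-connected component which
contains $x$ and meets the exceptional component of $G\setminus\{x\}$.
Start at any $2$-connected component $R$. If $R$ contains a cut vertex
$x$ with $\beta(x)\ne R$, pass to $\beta(x)$ and repeat. This is a
non-backtracking walk in the finite tree of cut vertices and
$2$-connected components, so it stops. It stops at a center.
\end{proof}

We shall remove the branches one after another. This changes the mass of
the vertex to which a branch is attached, so we allow arbitrary masses
$m_x>0$. With $M=\sum_xm_x$, put
$$
 \Var_m(h)=\sum_xm_xh_x^2-\frac1M\Bigl(\sum_xm_xh_x\Bigr)^2
 =\sum_{\{x,y\}}\frac{m_xm_y}{M}\,(h_x-h_y)^2 .
$$

\begin{proposition}\label{prop_prune}
Let $V=U\sqcup P$ and $x\in U$, and assume that $c_{yz}=0$ for $y\in P$
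and $z\in U\setminus\{x\}$. Assume also that the matrix $K$ indexed by
$P$, with entries
$$
 K_{yy}=\sum_{z\in V\setminus\{y\}}c_{yz}-m_y,\qquad
 K_{yz}=-c_{yz}\quad(y\ne z),
$$
is positive definite. Then there are positive masses $m'$ on $U$, equal
to $m$ away from $x$ and with $m'_x\ge m_x$, such that the forms
$$
 A=E_c-\Var_m,\qquad A'=E_{c|_U}-\Var_{m'}
$$
have the following properties.
\begin{enumerate}
\item[1)] $A-A'$ is admissible.
\item[2)] If $A$ is nonnegative, then so is $A'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $s$ the matrix $1-K/s$ has nonnegative entries and norm less
than $1$. The geometric series then shows that $K^{-1}$ has nonnegative
entries. Put $b_y=c_{xy}$ for $y\in P$, and let $\varphi=K^{-1}b$. Write
$m_P$ for the restriction of $m$ to $P$. Since $K\mathbf 1=b-m_P$, we have
$$
 \varphi=\mathbf 1+K^{-1}m_P .
$$
It follows that $\varphi_y\ge1$ for all $y\in P$, and that
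\begin{equation}\label{eq_flux}
 \sum_{y\in P}b_y(\varphi_y-1)=b^TK^{-1}m_P=\sum_{y\in P}m_y\varphi_y .
\end{equation}
We define $m'_x=m_x+\sum_{y\in P}m_y\varphi_y$.

Let $\ell(h)$ be the average of $h$ over $U$ with weights $m'$. Introduce
the linear forms
$$
 g_y=h_y-\ell(h)\quad(y\in V),\qquad
 r_y=g_y-\varphi_yg_x\quad(y\in P).
$$
Completing the square and using (\ref{eq_flux}), we find
\begin{eqnarray*}
 E_c(h)-E_{c|_U}(h)-\sum_{y\in P}m_yg_y^2
 &=& g_P^TKg_P-2g_x\,b^Tg_P+g_x^2\sum_{y\in P}b_y\\
 &=& r^TKr-(m'_x-m_x)\,g_x^2 .
\end{eqnarray*}
Since $\sum_{y\in U}m'_yg_y=0$, we also have
$$
 \Var_{m'}(h)=\sum_{y\in U}m'_yg_y^2,\qquad
 \sum_{y\in V}m_yg_y=\sum_{y\in P}m_yr_y .
$$
Together with $\Var_m(h)=\Var_m(g)$, these identities give
\begin{equation}\label{eq_diff}
 A-A'=r^TKr+\frac1M\Bigl(\sum_{y\in P}m_yr_y\Bigr)^2 .
\end{equation}
Every function on $U$ has an extension to $V$ for which $r=0$. This
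proves~2).

To prove 1), we apply the ground state transformation to $K$. From
$K\varphi=b$ we obtain
\begin{equation}\label{eq_ground}
 r^TKr=\sum_{\{y,z\}\subset P}c_{yz}\,\varphi_y\varphi_z
 \Bigl(\frac{r_y}{\varphi_y}-\frac{r_z}{\varphi_z}\Bigr)^2
 +\sum_{y\in P}\frac{b_y}{\varphi_y}\,r_y^2 .
\end{equation}
By Lemma~\ref{lem_star}, it suffices to check that each linear form
squared in (\ref{eq_diff}) and (\ref{eq_ground}) is a star. All of them
vanish on the constants. In
$$
 r_y=h_y+(\varphi_y-1)\,\ell(h)-\varphi_yh_x
$$
every coefficient other than that of $h_x$ is nonnegative. The same is
then true of $\sum_{y\in P}m_yr_y$. Finally, let $y,z\in P$ be labelled
so that $\varphi_y\le\varphi_z$. In
$$
 \frac{r_y}{\varphi_y}-\frac{r_z}{\varphi_z}
 =\frac{h_y}{\varphi_y}-\frac{h_z}{\varphi_z}
 -\Bigl(\frac1{\varphi_y}-\frac1{\varphi_z}\Bigr)\ell(h)
$$
every coefficient other than that of $h_y$ is nonpositive.
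\end{proof}

\begin{theorem}\label{th_center}
Let $w$ be a connected weighted hypergraph with a center $R$ which
satisfies one of the following conditions.
\begin{enumerate}
\item[1)] The conductances between the points of $R$ are all equal. This
is so if $R$ is the only hyperedge of positive weight contained in $R$.
\item[2)] $|R|\le3$.
\item[3)] The conductances on $R$ are monotone, and all branches are
attached to the least vertex of $R$.
\end{enumerate}
Then {\rm(\ref{eq_sharp})} holds and $\gamma(w)=\lambda$.
\end{theorem}

\begin{proof}
Fix $0<t<\lambda$ and give every vertex the mass $t$. Then
$A=E_c-t\Var$ is nonnegative. For a branch $P$ of $R$, the matrix $K$ of
Proposition~\ref{prop_prune} has least eigenvalue $\delta(P)-t>0$.
Removing one branch changes a mass in $R$ only, so it does not affect the
matrices of the other branches. We can therefore remove all the branches
in turn. We obtain positive masses $m$ on $R$ such that
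$$
 A_R=E_{c|_R}-\Var_m
$$
is nonnegative and $A-A_R$ is admissible.

The coefficients of $A_R$ are $c_{xy}-m_xm_y/M$, where
$M=\sum_{x\in R}m_x$. In case 1) they are monotone when $R$ is ordered by
decreasing mass. In case 3) they are monotone for the given order,
because the least vertex has mass at least $t$ and all the others have
mass $t$. In these two cases $A_R$ is admissible by
Proposition~\ref{prop_mono}. In case 2) it is admissible by
Lemma~\ref{lem_star}.

Thus $A$ is admissible, that is, $\Delta_c\ge(t/n)\,\Omega$. Letting $t$
tend to $\lambda$ gives (\ref{eq_sharp}), and
Proposition~\ref{prop_transfer} gives $\gamma(w)=\lambda$.
\end{proof}

\begin{example}
Take arbitrary connected weighted hypergraphs on disjoint sets
$V_1,\dots,V_k$, with $k\ge2$, and choose $x_i\in V_i$. Join them by the
hyperedge $R=\{x_1,\dots,x_k\}$. If $h$ has mean zero and is constant on
each $V_i$, then $E_c(h)\le w_R\Var(h)$. Hence $\lambda\le w_R$. So $R$
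is a center, and (\ref{eq_caputo}) holds, as soon as
$$
 0<w_R\le\min_i\,\delta(V_i\setminus\{x_i\}).
$$
The right side does not depend on $w_R$. We do not need to know
(\ref{eq_caputo}) for the individual pieces.
\end{example}

\begin{corollary}\label{cor_tree}
Let $c$ be the conductances of a weighted tree or of a threshold graph,
and let $\lambda$ be the gap of the random walk. Then
$\Delta_c\ge(\lambda/n)\,\Omega$. In particular, for $k\le n/2$, every
eigenvalue of $\Delta_c$ on $S^{(n-k,k)}$ is at least
$$
 \lambda\,k\,\Bigl(1-\frac{k-1}{n}\Bigr).
$$
\end{corollary}

\begin{proof}
Take $w_{\{x,y\}}=2c_{xy}$ and no other hyperedges. A tree has a center
by Lemma~\ref{lem_center}, and it has at most two vertices, so
Theorem~\ref{th_center} applies. Threshold graphs are covered by
Theorem~\ref{th_shifted}. The last statement follows from
$\omega((n-k,k))=k(n-k+1)$.
\end{proof}

\end{document}
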